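\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Top}{top}

\newcommand{\s}{\subseteq}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\gch{\axiomfont{GCH}}
\newcommand\sch{\axiomfont{SCH}}
\renewcommand{\restriction}{\mathbin\upharpoonright}

\title{The class of Hausdorff spaces is not Ramsey}
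\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ne\v set\v ril and R\"odl proved in 1977 that for every $\mathsf T_1$ space $Y$ and every cardinal $\theta$, some $\mathsf T_1$ space $X$ satisfies $X\rightarrow(\Top Y)^1_\theta$. They asked whether the same is true of Hausdorff spaces. Counterexamples have been known under additional set-theoretic hypotheses. We give one in $\zfc$: no Hausdorff space $X$ satisfies $X\rightarrow(\Top\beth_\omega^+)^1_\omega$. In contrast, the theorem of Ne\v set\v ril and R\"odl does hold for left-separated Hausdorff spaces. In the constructible universe, this accounts for all positive instances among ordinals and among metrizable spaces.
\end{abstract}
\maketitle

\section{Introduction}

Given topological spaces $X,Y$ and a cardinal $\theta$, write
$$X\rightarrow(\Top Y)^1_\theta$$
if, however the points of $X$ are colored with $\theta$ colors, some color class includes a homeomorphic copy of $Y$.

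Komj\'ath and Weiss \cite{KW87}, and more recently Carvalho and Rinot \cite{CR26}, investigated for which ordinals $\alpha$ the relation $X\rightarrow(\Top\omega+1)^1_\omega$ implies $X\rightarrow(\Top\alpha)^1_\omega$. Behind this lies the question of which targets can be reached at all. Call a Hausdorff space $Y$ \emph{Ramsey} if for every cardinal $\theta$ there is a Hausdorff space $X$ with $X\rightarrow(\Top Y)^1_\theta$. Call a class of spaces \emph{Ramsey} if for every $Y$ in the class and every $\theta$, some $X$ in the class satisfies this relation. In \cite{NR77}, Ne\v set\v ril and R\"odl proved that the class of $\mathsf T_1$ spaces is Ramsey, and raised the problem for Hausdorff spaces; see also \cite{Wei90} and \cite{MNR09}.

Most of the subsequent work concerns the Cantor set. Weiss \cite{Wei80} proved, under hypotheses that hold in $L$, that every Hausdorff space splits into two pieces neither of which includes a Cantor set; related results are in \cite{BSS84} and \cite{HJS86}. A negative answer is therefore consistent. However, Shelah \cite{She04} showed, starting from a supercompact cardinal, that the conclusion of Weiss' theorem can fail. Our first main result settles the problem of Ne\v set\v ril and R\"odl with no additional hypothesis.

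\begin{mainthm}\label{thma}
Every Hausdorff space $X$ has a coloring with countably many colors under which every monochromatic initially $\beth_\omega$-compact subspace is compact.\footnote{A space is \emph{initially $\mu$-compact} if each of its open covers of size at most $\mu$ has a finite subcover.} In particular,
$$X\nrightarrow(\Top\beth_\omega^+)^1_\omega.$$
Consequently, none of the classes of Hausdorff, regular, Tychonoff, normal, or compact Hausdorff spaces is Ramsey.
\end{mainthm}

The proof uses Shelah's revised $\gch$ theorem \cite{She00}. That theorem was used in \cite{She00}, and by Kojman \cite{Koj15}, to build filtrations and to split families of sets in $\zfc$. In those applications a set of size $\nu$ has to generate a set of size at least $\beth_\omega(\nu)$, whereas the closure of $\nu$ points in a Hausdorff space has size at most $2^{2^\nu}$. Thus we cannot trap a copy of the target in a single layer of a filtration. Instead, we show that a copy which is not trapped must visit layers whose indices have many different cofinalities.

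Our second result goes in the positive direction. A space is \emph{left-separated} if it has a well-ordering all of whose initial segments are closed. For instance, every countable Hausdorff space is left-separated, and every space has a dense left-separated subspace.

\begin{mainthm}\label{thmb}
For every left-separated Hausdorff space $Y$ and every cardinal $\theta$, there is a left-separated Hausdorff space $X$ such that $X\rightarrow(\Top Y)^1_\theta$. If $Y$ is regular, Tychonoff or zero-dimensional, then so is $X$.
\end{mainthm}

In the constructible universe, Theorem~\ref{thmb} is sharp both for ordinals and for metrizable spaces.

\begin{mainthm}\label{thmc} Assume $V=L$.
\begin{enumerate}
\item No Hausdorff space $X$ satisfies $X\rightarrow(\Top\omega_1)^1_\omega$. An ordinal is Ramsey iff it is countable.
\item Every countably tight Ramsey space is a countable union of left-separated subspaces. A metrizable space is Ramsey iff it is $\sigma$-discrete.
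\end{enumerate}
\end{mainthm}

The consistency of the negative relation in Clause~(1) was proved in \cite{KW87} for spaces $X$ of size $\aleph_1$. Under Martin's Maximum, every stationary set of ordinals of countable cofinality in $\omega_2$ includes a closed copy of $\omega_1$ \cite{FMS88}, so that $\omega_2\rightarrow(\Top\omega_1)^1_\omega$. Hence, relative to a supercompact cardinal, the existence of a Hausdorff space $X$ with $X\rightarrow(\Top\omega_1)^1_\omega$ is independent of $\zfc$.

We do not know whether $\beth_\omega^+$ is the least ordinal for which Theorem~\ref{thma} is provable, nor whether $\zfc$ provides a counterexample with two colors. In the last section we show that two colors suffice, with a Cantor cube as the target, unless the singular cardinals hypothesis ($\sch$) fails at a proper class of cardinals. In particular, they suffice if there is a strongly compact cardinal.

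\subsection{Notation and conventions}
Regular, Tychonoff, normal and zero-dimensional spaces are taken to be Hausdorff, and ordinals carry the order topology. A bar denotes closure in the ambient space $X$. A point is a \emph{complete accumulation point} of an infinite set $a$ if each of its neighborhoods contains $|a|$ many points of $a$. For a set of ordinals $C$, $\acc(C)$ is the set of nonzero $\alpha\in C$ with $\sup(C\cap\alpha)=\alpha$.

A \emph{filtration} of a set $X$ of infinite size $\lambda$ is a $\s$-increasing continuous sequence $\langle X_\alpha\mid\alpha\le\cf(\lambda)\rangle$ such that $X_0=\emptyset$, $X_{\cf(\lambda)}=X$, and $|X_\alpha|<\lambda$ for all $\alpha<\cf(\lambda)$. The set $X_{\alpha+1}\setminus X_\alpha$ is the $\alpha^{\text{th}}$ \emph{layer}, and its points have \emph{rank} $\alpha$. When building a filtration, we tacitly fix a cover of $X$ by $\cf(\lambda)$ many sets of size less than $\lambda$, and include the $\alpha^{\text{th}}$ of them in $X_{\alpha+1}$. The bound on the size is automatic at limit stages.

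\section{Colorings based on cofinalities}\label{sec2}

Throughout this section, $\mu:=\beth_\omega$, and \emph{for almost all $\kappa$} means: for all sufficiently large regular cardinals $\kappa<\mu$.

\begin{fact}[Shelah, \cite{She00}]\label{rgch}
Let $\lambda\ge\mu$ be a cardinal. For almost all $\kappa$, there is a family $\mathcal P\s[\lambda]^\kappa$ of size $\lambda$ such that every element of $[\lambda]^\kappa$ is covered by fewer than $\kappa$ members of $\mathcal P$.
\end{fact}

For subsets $A,B$ of a space $X$, say that $B$ \emph{$\kappa$-captures} $A$ if every $a\in[A]^\kappa$ has a subset $b$ of size $\kappa$ with $\overline b\s B$. This relation is preserved when $A$ is shrunk or $B$ is enlarged.

\begin{lemma}\label{capture}
Every subset $A$ of a Hausdorff space is included in a set of size at most $\max\{|A|,\mu\}$ that $\kappa$-captures itself for almost all $\kappa$.
\end{lemma}
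\begin{proof}
Put $\lambda:=\max\{|A|,\mu\}$. Let $R$ be a final segment of the uncountable regular cardinals below $\mu$ on which the conclusion of Fact~\ref{rgch} holds for $\lambda$. Let $A_0:=A$. Given $A_n$ of size at most $\lambda$, fix for each $\kappa\in R$ a family $\mathcal P_{n,\kappa}\s[A_n]^{\le\kappa}$ of size at most $\lambda$ such that every element of $[A_n]^\kappa$ is covered by fewer than $\kappa$ of its members. Put
$$A_{n+1}:=A_n\cup\bigcup\{\overline p\mid \kappa\in R,\ p\in\mathcal P_{n,\kappa}\}.$$
As the space is Hausdorff, each $\overline p$ has size at most $2^{2^\kappa}<\mu$, so $|A_{n+1}|\le\lambda$.

Let $B:=\bigcup_{n<\omega}A_n$. If $\kappa\in R$ and $a\in[B]^\kappa$, then $|a\cap A_n|=\kappa$ for some $n$, and then $|a\cap p|=\kappa$ for some $p\in\mathcal P_{n,\kappa}$. The closure of $a\cap p$ is included in $B$.
\end{proof}

The threshold in Fact~\ref{rgch} depends on $\lambda$, so an induction on cardinality calls for a property that tolerates a change of threshold.

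\begin{defn} A space $Y$ is \emph{long} if:
\begin{enumerate}
\item[(i)] for almost all $\kappa$, every element of $[Y]^\kappa$ has a complete accumulation point in $Y$;
\item[(ii)] for some regular cardinal $\rho>\mu$, there is a $\s$-decreasing sequence $\langle F_\xi\mid\xi<\rho\rangle$ of nonempty closed subsets of $Y$ with empty intersection.
\end{enumerate}
\end{defn}

\begin{thm}\label{nolong}
Every Hausdorff space $X$ has a coloring with countably many colors under which no long subspace is monochromatic.
\end{thm}
\begin{proof}
We argue by induction on $\lambda:=|X|$. By Clause~(ii), a long space has more than $\mu$ points, so we may assume that $\lambda>\mu$.

\begin{claim} There is a filtration $\langle X_\alpha\mid\alpha\le\cf(\lambda)\rangle$ of $X$ such that, for every $\alpha<\cf(\lambda)$:
\begin{enumerate}
\item[(a)] $X_{\alpha+1}$ $\kappa$-captures itself for almost all $\kappa$;
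\item[(b)] if $\cf(\lambda)>\mu$, $\kappa<\mu$ is regular, and some subset of $X$ of size less than $\lambda$ $\kappa$-captures $X_\alpha$, then $X_{\alpha+1}$ $\kappa$-captures $X_\alpha$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that $X_\alpha$ is given. If $\cf(\lambda)>\mu$, add to it one capturing set of size less than $\lambda$ for each $\kappa$ for which there is one. At most $\mu$ sets are added, so the result has size less than $\lambda$. In either case, finish by applying Lemma~\ref{capture}.
\end{proof}

Fix such a filtration. For each $\alpha<\cf(\lambda)$, let $c_\alpha$ be a coloring of the $\alpha^{\text{th}}$ layer into $\omega$ given by the induction hypothesis. Let $h(\alpha)$ be the least $n<\omega$ with $\cf(\alpha)\le\beth_n$ if there is one, and $0$ otherwise. Define $c:X\rightarrow\omega\times\omega$ by
$$c(x):=(h(\alpha),c_\alpha(x)),\quad\text{where $\alpha$ is the rank of $x$}.$$

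Suppose that $c$ is constant on a long subspace $Y$, and let $\langle F_\xi\mid\xi<\rho\rangle$ witness Clause~(ii). Let $\delta\le\cf(\lambda)$ be the least ordinal such that $X_\delta$ meets $F_\xi$ for every $\xi<\rho$. Note that $\delta>0$. For $\alpha<\delta$, put
$$\xi(\alpha):=\min\{\xi<\rho\mid F_\xi\cap X_\alpha=\emptyset\}.$$

\begin{claim}\label{cofrho} $\delta$ is a limit ordinal of cofinality $\rho$.
\end{claim}
\begin{proof}
Suppose that $\delta=\alpha+1$. Then $Y':=F_{\xi(\alpha)}\cap X_{\alpha+1}$ is a subset of the $\alpha^{\text{th}}$ layer, and $c_\alpha$ is constant on it. The sets $F_\xi\cap Y'$ witness Clause~(ii) for $Y'$. To verify Clause~(i), let $\kappa$ be large enough for (a) at $\alpha$ and for (i) in $Y$, and let $a\in[Y']^\kappa$. Pick $b\in[a]^\kappa$ with $\overline b\s X_{\alpha+1}$, and a complete accumulation point $y\in Y$ of $b$. As $F_{\xi(\alpha)}$ is closed in $Y$, we have $y\in Y'$, and $y$ is a complete accumulation point of $a$. So $Y'$ is long, contrary to the choice of $c_\alpha$.

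Thus $\delta$ is a limit ordinal. The map $\alpha\mapsto\xi(\alpha)$ is nondecreasing. It is cofinal in $\rho$, since $X_\delta=\bigcup_{\alpha<\delta}X_\alpha$ meets every $F_\xi$. Therefore $\cf(\delta)=\rho$.
\end{proof}

\begin{claim}\label{uniform} There is an $n<\omega$ such that $X_{\alpha+1}$ $\kappa$-captures $X_\alpha$ for every $\alpha<\delta$ and every regular $\kappa$ with $\beth_n<\kappa<\mu$.
\end{claim}
\begin{proof}
By (a), and since $\cf(\delta)>\omega$, there are $n<\omega$ and a cofinal set $B\s\delta$ such that $X_{\beta+1}$ $\kappa$-captures itself whenever $\beta\in B$ and $\kappa$ is regular with $\beth_n<\kappa<\mu$. Given such a $\kappa$ and $\alpha<\delta$, pick $\beta\in B$ above $\alpha$. Then $X_{\beta+1}$ has size less than $\lambda$ and $\kappa$-captures $X_\alpha$. As $\cf(\lambda)\ge\delta\ge\rho>\mu$, Clause~(b) applies.
\end{proof}

\begin{claim} For almost all $\kappa$, some point of $Y$ has a rank of cofinality $\kappa$.
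\end{claim}
\begin{proof}
Let $\kappa$ be large enough for Claim~\ref{uniform} and for (i) in $Y$. Since $X_\delta$ meets every $F_\xi$ and $\cf(\delta)>\kappa$, we may recursively choose a strictly increasing sequence $\langle\alpha_i\mid i<\kappa\rangle$ of ordinals below $\delta$, together with points
$$y_i\in F_{\xi(\alpha_i)}\cap X_{\alpha_{i+1}}.$$
These points are distinct, because $y_i\notin X_{\alpha_i}$. The ordinal $\alpha:=\sup_{i<\kappa}\alpha_i$ is less than $\delta$ and has cofinality $\kappa$. By Claim~\ref{uniform}, there is a set $b\s\{y_i\mid i<\kappa\}$ of size $\kappa$ with $\overline b\s X_{\alpha+1}$.

Let $y\in Y$ be a complete accumulation point of $b$, so that $y\in X_{\alpha+1}$. For every $i<\kappa$, fewer than $\kappa$ points of $b$ lie outside $F_{\xi(\alpha_i)}$. Hence $y\in F_{\xi(\alpha_i)}$, and so $y\notin X_{\alpha_i}$. By continuity of the filtration, $y\notin X_\alpha$. Thus the rank of $y$ is $\alpha$.
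\end{proof}

By the last claim, the first coordinate of $c$ takes infinitely many values on $Y$, contradicting the choice of $Y$.
\end{proof}

Theorem~\ref{thma} is contained in the next corollary.

\begin{cor}
Every Hausdorff space $X$ has a coloring with countably many colors such that:
\begin{enumerate}
\item every monochromatic initially $\mu$-compact subspace is compact;
\item no copy of $\mu^+$, and hence no copy of the compact space $\mu^++1$, is monochromatic;
\item every monochromatic compact subspace has tightness at most $\mu$.
\end{enumerate}
\end{cor}
\begin{proof}
Take the coloring of Theorem~\ref{nolong}.

(1) It suffices to show that a noncompact initially $\mu$-compact space $Y$ is long. If $\kappa<\mu$ is regular and $\langle y_i\mid i<\kappa\rangle$ is an injective sequence in $Y$, then the closures in $Y$ of its tails have a common point, which is a complete accumulation point. Being noncompact, $Y$ has a decreasing sequence of nonempty closed sets with empty intersection whose length is a regular cardinal $\rho$. Initial $\mu$-compactness gives $\rho>\mu$.

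(2) and (3). A space in which every set of size at most $\mu$ has compact closure is initially $\mu$-compact. Indeed, given an open cover of size at most $\mu$ with no finite subcover, pick a point outside the union of each finite subfamily; the closure of these points is not compact. This applies to the noncompact space $\mu^+$, giving (2). It also applies to $\bigcup\{\overline a\mid a\in[A]^{\le\mu}\}$, for any subset $A$ of a monochromatic compact subspace. By (1), this set is compact, so it equals $\overline A$.
\end{proof}

\section{Positive relations based on trees}\label{sec3}

This section is devoted to Theorem~\ref{thmb}. The idea of removing one color at each coordinate of a lexicographic power is the one behind the $\mathsf T_1$ theorem of \cite{NR77}. To obtain a Hausdorff space, we replace the points of that power by well-ordered subsets of it, ordered by end-extension.

\begin{thm}\label{positive} Suppose that $Y$ is a nonempty left-separated Hausdorff space, and $\theta$ is an infinite cardinal. Then there is a space $X$ such that:
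\begin{itemize}
\item $X$ is left-separated and Hausdorff;
\item if $Y$ is regular, Tychonoff or zero-dimensional, then so is $X$;
\item $X\rightarrow(\Top Y)^1_\theta$.
\end{itemize}
\end{thm}
\begin{proof}
Fix a well-ordering $<$ of $Y$ such that $Y_{\ge y}:=\{z\in Y\mid z\ge y\}$ is open for every $y\in Y$. Equip $P:={}^\theta Y$ with the lexicographic order and with the box topology. For $t\in{}^{\le\theta}Y$, the set $P_t:=\{b\in P\mid t\s b\}$ is convex.

Let $X$ consist of all nonempty well-ordered sets $x\s P$ such that, for every $t\in{}^{<\theta}Y$, the set $x\cap P_t$ is empty or has a maximum. In particular, $x$ has a maximum, which we denote by $b_x$. Write $x\sq x'$ if $x$ is an initial segment of $x'$, and put $x^\uparrow:=\{x'\in X\mid x\sq x'\}$. Note that $\sq$-incomparable points have disjoint cones. Define $p_x:x^\uparrow\rightarrow P$ by
$$p_x(x')(\tau):=\bigl(\max(x'\cap P_{b_x\restriction\tau})\bigr)(\tau).$$
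Then $p_x(x)=b_x$. Give $X$ the topology generated by the sets $p_x^{-1}[W]$, for $x\in X$ and open $W\s P$. So every cone $x^\uparrow$ is open and every $p_x$ is continuous.

For $x\sq x'\sq x''$ and $\tau<\theta$, there are two cases:
\begin{itemize}
\item[$\br$] If $b_{x'}\restriction\tau=b_x\restriction\tau$, then $p_x(x'')(\tau)=p_{x'}(x'')(\tau)$. In particular, $p_x(x')(\tau)=b_{x'}(\tau)$.
\item[$\br$] Otherwise, $b_{x'}$ lies above the convex set $P_{b_x\restriction\tau}$. So $x'$ and $x''$ have the same trace on this set, and $p_x(x'')(\tau)=p_x(x')(\tau)$.
\end{itemize}

\begin{claim}\label{base} For every $x\in X$, the sets $p_x^{-1}[W]$, for $W$ an open box containing $b_x$, form a local base at $x$.
\end{claim}
\begin{proof}
These sets are closed under finite intersections, so it suffices to consider a subbasic neighborhood $N=p_u^{-1}[\prod_{\tau<\theta}U_\tau]$ of $x$. Here $u\sq x$. Put $U'_\tau:=U_\tau$ if $b_x\restriction\tau=b_u\restriction\tau$, and $U'_\tau:=Y$ otherwise. By the two cases above, $x\in p_x^{-1}[\prod_{\tau<\theta}U'_\tau]\s N$.
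\end{proof}

\begin{claim} $X$ is left-separated and Hausdorff. If $Y$ is regular, Tychonoff or zero-dimensional, then so is $X$.
\end{claim}
\begin{proof}
Well-order $X$ so that sets of smaller order-type come first. Every $x$ is then the least element of the open set $x^\uparrow$, so $X$ is left-separated.

Incomparable points are separated by their cones. If $x\sqsubset x'$ and $\tau$ is the first coordinate at which $b_x$ and $b_{x'}$ differ, then $p_x(x')(\tau)=b_{x'}(\tau)\neq p_x(x)(\tau)$. As $p_x$ is a continuous map from an open set to a Hausdorff space, $x$ and $x'$ have disjoint neighborhoods.

Suppose now that $Y$ is regular. Let $x\in X$, and let $\prod_{\tau<\theta}U_\tau$ be an open box containing $b_x$. For each $\tau$, choose a closed neighborhood $F_\tau$ of $b_x(\tau)$ included in $U_\tau\cap Y_{\ge b_x(\tau)}$. Put $F:=\prod_{\tau<\theta}F_\tau$ and $N:=p_x^{-1}[F]$. We verify that the neighborhood $N$ of $x$ is closed. It is relatively closed in the open set $x^\uparrow$, and misses the cone of any point incomparable with $x$. This leaves points $u\sqsubset x$. Let $\tau$ be the first coordinate at which $b_u$ and $b_x$ differ. Then $b_u(\tau)<b_x(\tau)$, so $b_u(\tau)\notin F_\tau$. Therefore
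$$\{x'\in u^\uparrow\mid p_u(x')(\tau)\notin F_\tau\}$$
is a neighborhood of $u$. It misses $N$, since $p_u(x')(\tau)=p_x(x')(\tau)$ for all $x'\in x^\uparrow$. By Claim~\ref{base}, $X$ is regular.

If $Y$ is zero-dimensional, take each $F_\tau$ clopen; then $N$ is clopen. If $Y$ is Tychonoff, then so is the box product $P$, and we may pick a continuous $g:P\rightarrow[0,1]$ that vanishes outside $F$ and has $g(b_x)=1$. Extend $g\circ p_x$ to $X$ by zero. The resulting function is continuous on each of the open sets $x^\uparrow$ and $X\setminus N$, which cover $X$. It has value $1$ at $x$ and vanishes outside $N$.
\end{proof}

We turn to the partition relation. A \emph{position} is a pair $(t,a)$ such that:
\begin{itemize}
\item $t\in{}^{\le\theta}Y$, and $a$ is a well-ordered subset of $P$ lying entirely below $P_t$;
\item for every $s\in{}^{<\theta}Y$ that is $\s$-incomparable with $t$, the set $a\cap P_s$ is empty or has a maximum.
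\end{itemize}
Its \emph{length} is $\dom(t)$. The set
$$X(t,a):=\{x\in X\mid t\s b_x\ \&\ x\setminus P_t=a\}$$
is nonempty, as it contains $a\cup\{b\}$ for every $b\in P_t$. A position $(t',a')$ \emph{extends} $(t,a)$ if $t\s t'$ and $a'\setminus P_t=a$. In this case, $a$ is an initial segment of $a'$, and $X(t',a')\s X(t,a)$.

The coordinatewise union $(t,a)$ of an increasing sequence of positions $(t_\tau,a_\tau)$ is a position that extends all of them. Indeed, $a$ is well-ordered, since each $a_\tau$ is an initial segment of it. Also, any $s$ incomparable with $t$ is incomparable with some $t_\tau$, and then $a\cap P_s=a_\tau\cap P_s$.

\begin{claim}\label{avoid} Suppose that $Z\s X$ includes no copy of $Y$. Then every position $(t,a)$ of length $\tau<\theta$ has an extension $(t',a')$ of length $\tau+1$ with $X(t',a')\cap Z=\emptyset$.
\end{claim}
\begin{proof}
Suppose not. By recursion on $y\in Y$, put $a_y:=a\cup\bigcup_{z<y}x_z$, and choose
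$$x_y\in Z\cap X(t^\smallfrown\langle y\rangle,a_y).$$
To see that this is possible, we check that $(t^\smallfrown\langle y\rangle,a_y)$ is a position extending $(t,a)$. The set $a_y$ consists of $a$, followed by the blocks $x_z\cap P_{t^\smallfrown\langle z\rangle}$ for $z<y$, in this order. So it is well-ordered, it lies below $P_{t^\smallfrown\langle y\rangle}$, and $a_y\setminus P_t=a$. If $s$ is incomparable with $t^\smallfrown\langle y\rangle$, then either $s$ is incomparable with $t$, or $s$ extends $t^\smallfrown\langle z\rangle$ for some $z\neq y$. Thus $a_y\cap P_s$ is equal to $a\cap P_s$, or to $x_z\cap P_s$ for some $z<y$, or is empty.

Define $\phi:Y\rightarrow Z$ by $\phi(y):=x_y$. We have $x_y\sq x_z$ iff $y\le z$, so $\phi$ is injective. For $y\le z$ and $\eta<\theta$,
$$p_{x_y}(x_z)(\eta)=\begin{cases}z,&\text{if }\eta=\tau;\\ b_{x_y}(\eta),&\text{otherwise}.\end{cases}$$
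For $\eta\le\tau$, this holds because $b_{x_z}$ extends $t^\smallfrown\langle z\rangle$. For $\eta>\tau$, it holds because $x_y$ and $x_z$ have the same trace on $P_{t^\smallfrown\langle y\rangle}$. Hence, for every open box $W=\prod_{\eta<\theta}U_\eta$ containing $b_{x_y}$,
$$\phi^{-1}\bigl[p_{x_y}^{-1}[W]\bigr]=U_\tau\cap Y_{\ge y}.$$
As $W$ varies, the sets on the right form a local base at $y$. By Claim~\ref{base}, $\phi$ is a homeomorphic embedding, contrary to the assumption on $Z$.
\end{proof}

Finally, suppose that $c:X\rightarrow\theta$ has no monochromatic copy of $Y$. Starting from $(\emptyset,\emptyset)$, use Claim~\ref{avoid} at successor stages and unions at limit stages to build an increasing sequence of positions $\langle(t_\tau,a_\tau)\mid\tau\le\theta\rangle$, with $\dom(t_\tau)=\tau$, such that $c$ omits the color $\tau$ on $X(t_{\tau+1},a_{\tau+1})$. Then $c$ omits every color on the nonempty set $X(t_\theta,a_\theta)$, which is absurd.
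\end{proof}

Call a space \emph{$\sigma$-left-separated} if it is a countable union of left-separated subspaces.

\begin{lemma}\label{metric} For a metric space, being left-separated, being $\sigma$-left-separated and being $\sigma$-discrete are all equivalent.
\end{lemma}
\begin{proof}
This is standard. Let $Z$ be a left-separated subspace, and let $Z_n$ be the set of points of $Z$ at distance at least $2^{-n}$ from all their predecessors. Then $Z=\bigcup_{n<\omega}Z_n$, and each $Z_n$ is closed and discrete in the whole space. So a $\sigma$-left-separated metric space is a disjoint union of countably many closed discrete sets, and listing these one after another left-separates it. Finally, discrete spaces are left-separated.
\end{proof}

\begin{cor}\label{examples} All countable Hausdorff spaces and all $\sigma$-discrete metrizable spaces are Ramsey.\qed
\end{cor}

\section{Ramsey spaces in the constructible universe}\label{sec4}

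Throughout this section we assume $V=L$. We use $\gch$, $\diamondsuit$, and the following two principles of Jensen (see \cite{Dev84}).
\begin{itemize}
\item For every singular cardinal $\kappa$, there is a \emph{$\square_\kappa$-sequence}. It assigns to each limit $\delta<\kappa^+$ a club $C_\delta\s\delta$ of order-type less than $\kappa$, so that $C_\alpha=C_\delta\cap\alpha$ for all $\alpha\in\acc(C_\delta)$.
\item There is a \emph{global square sequence}. It assigns to each singular limit ordinal $\delta$ a club $G_\delta\s\delta$ of order-type less than $\delta$, so that every $\alpha\in\acc(G_\delta)$ is singular and satisfies $G_\alpha=G_\delta\cap\alpha$.
\end{itemize}
The use of squares to pass successors of singular cardinals in this context goes back to \cite{Wei80}. The next lemma, a familiar consequence of global square, provides a substitute for the cofinality function of Section~\ref{sec2}.

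\begin{lemma}\label{index} For every regular uncountable $\theta$, there is a map $h:\mathrm{Ord}\rightarrow\theta$ such that every ordinal $\delta$ with $\omega<\cf(\delta)\le\theta$ has a club on which $h$ is strictly increasing and continuous.
\end{lemma}
\begin{proof}
Put $h(\alpha):=\alpha$ for $\alpha<\theta$, $h(\alpha):=h(\otp(G_\alpha))$ for singular limit $\alpha>\theta$, and $h(\alpha):=0$ otherwise. We argue by induction on $\delta$, the case $\delta\le\theta$ being clear. If $\delta>\theta$, then $\delta$ is singular, and $\otp(G_\delta)$ is a smaller ordinal of the same cofinality. If a club $D$ works for $\otp(G_\delta)$, then $\{\alpha\in\acc(G_\delta)\setminus\theta\mid\otp(G_\delta\cap\alpha)\in D\}$ works for $\delta$.
\end{proof}

Call a Hausdorff space \emph{$\theta$-tame} if $|\overline A|\le\max\{\theta,|A|^{\aleph_0}\}$ for each of its subsets $A$. This property passes to subspaces.

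\begin{lemma}\label{squarefilt} Suppose that $\theta$ is regular and uncountable, and $X$ is a $\theta$-tame space of size $\lambda>\theta$. Then $X$ has a filtration such that:
\begin{enumerate}
\item[(a)] every $X_{\alpha+1}$ is a countable union of closed sets;
\item[(b)] for every $\delta\le\cf(\lambda)$ with $\omega<\cf(\delta)\le\theta$, there are a club $D\s\delta$ and sets $A_n$ with $X_\delta=\bigcup_{n<\omega}A_n$, such that $\overline{A_n\cap X_\alpha}\s X_{\alpha+1}$ for all $n<\omega$ and $\alpha\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
$\br$ Suppose that $\lambda$ is not the successor of a cardinal of countable cofinality. By $\gch$, sets of size less than $\lambda$ have closures of size less than $\lambda$. So we may take every $X_{\alpha+1}$ to be closed, and (b) holds with $D:=\delta$ and $A_n:=X_\delta$.

$\br$ Suppose that $\lambda=\kappa^+$ with $\cf(\kappa)=\omega$. Then $\kappa>\theta$, and sets of size less than $\kappa$ have closures of size less than $\kappa$. Fix a $\square_\kappa$-sequence, infinite cardinals $\kappa_n<\kappa$ converging to $\kappa$, and an enumeration $\langle x_\alpha\mid\alpha<\lambda\rangle$ of $X$. Once $X_\alpha$ is defined, write it as $\bigcup_{n<\omega}X_{\alpha,n}$ with $|X_{\alpha,n}|\le\kappa_n$. If $\alpha$ is a nonzero limit ordinal, put
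$$A_{\alpha,n}:=\bigcup\{X_{\beta,n}\setminus X_{\sup(C_\alpha\cap\beta)}\mid\beta\in C_\alpha\}.$$
These sets have size less than $\kappa$, and their union is $X_\alpha$. For other $\alpha$, put $A_{\alpha,n}:=\emptyset$. Now let
$$X_{\alpha+1}:=\{x_\alpha\}\cup\bigcup_{n<\omega}\overline{X_{\alpha,n}\cup A_{\alpha,n}}.$$
Clause~(a) is clear. If $\delta$ is as in (b), then $\delta<\lambda$, and $A_{\delta,n}\cap X_\alpha=A_{\alpha,n}$ for every $\alpha\in\acc(C_\delta)$. So we may take $D:=\acc(C_\delta)$ and $A_n:=A_{\delta,n}$.
\end{proof}

\begin{thm}\label{omega1} Every $\aleph_1$-tame space $X$ has a coloring $c$ with countably many colors such that $c\circ\phi$ is nonconstant for every continuous injection $\phi:\omega_1\rightarrow X$.
\end{thm}
\begin{proof}
We argue by induction on $\lambda:=|X|$. The case $\lambda\le\aleph_1$ is essentially in \cite{KW87}; here is a proof. Assume that the underlying set of $X$ is a subset of $\omega_1$. By $\diamondsuit$, fix $\langle(\phi_\xi,n_\xi)\mid\xi<\omega_1\rangle$ such that, for all $\phi:\omega_1\rightarrow\omega_1$ and $n<\omega$, there are stationarily many $\xi$ with $(\phi_\xi,n_\xi)=(\phi\restriction\xi,n)$. Let $T$ be the set of limit $\xi$ for which $\phi_\xi$ is a $\xi$-sequence converging in $X$ to a point $x_\xi\ge\xi$. Let $E$ be the club of ordinals closed under $\xi\mapsto x_\xi$. This map is injective on $T\cap E$, so there is $c:X\rightarrow\omega$ with $c(x_\xi)\neq n_\xi$ for all $\xi\in T\cap E$. If $\phi$ is a continuous injection, then $\phi(\xi)\ge\xi$ for club many $\xi$. So for every $n$ there is a $\xi\in T\cap E$ with $x_\xi=\phi(\xi)$ and $n_\xi=n$, and then $c(\phi(\xi))\ne n$.

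Suppose now that $\lambda>\aleph_1$. Apply Lemmas \ref{index} and \ref{squarefilt} with $\theta:=\omega_1$. Let $\chi:\omega_1\rightarrow2$ have two stationary fibers. Color a point $x$ of rank $\alpha$ by
$$c(x):=(\chi(h(\alpha)),c_\alpha(x)),$$
where $c_\alpha$ is given by the induction hypothesis for the $\alpha^{\text{th}}$ layer. Suppose that $\phi$ is a continuous injection with $c\circ\phi$ constant. Let $\delta\le\cf(\lambda)$ be least such that $\phi^{-1}[X_\delta]$ is uncountable.

$\br$ If $\delta=\alpha+1$, then by (a), $\phi^{-1}[X_{\alpha+1}]$ includes a club. As $\phi^{-1}[X_\alpha]$ is countable, $\phi$ maps a club into the $\alpha^{\text{th}}$ layer. Every club is homeomorphic to $\omega_1$, so this contradicts the choice of $c_\alpha$.

$\br$ Otherwise, $\cf(\delta)=\omega_1$. Take $D$ and $\langle A_n\mid n<\omega\rangle$ as in (b), and fix $n$ for which $B:=\phi^{-1}[A_n]$ is uncountable. Let $\langle\alpha_\xi\mid\xi<\omega_1\rangle$ be the increasing enumeration of a subclub of $D$ on which $h$ is strictly increasing and continuous. Club many $\xi<\omega_1$ satisfy
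$$h(\alpha_\xi)=\xi=\sup(B\cap\xi),\qquad\phi[B\cap\xi]\s X_{\alpha_\xi},\qquad\phi^{-1}[X_{\alpha_\xi}]\s\xi.$$
For any such nonzero $\xi$, we have $\phi(\xi)\in\overline{A_n\cap X_{\alpha_\xi}}\s X_{\alpha_\xi+1}$ and $\phi(\xi)\notin X_{\alpha_\xi}$. So the first coordinate of $c(\phi(\xi))$ is $\chi(\xi)$. Thus $\chi$ is constant on a club, contrary to its choice.
\end{proof}

\begin{thm}\label{sigmals} Suppose that $\theta$ is regular and uncountable. Every $\theta$-tame space $X$ has a coloring with $\theta$ colors under which every monochromatic subspace of size at most $\theta$ is $\sigma$-left-separated.
\end{thm}
\begin{proof}
We argue by induction on $\lambda:=|X|$. If $\lambda\le\theta$, use an injective coloring. Otherwise, apply Lemmas \ref{index} and \ref{squarefilt}, and color a point $x$ of rank $\alpha$ by $(h(\alpha),c_\alpha(x))$, where $c_\alpha$ is given by the induction hypothesis for the $\alpha^{\text{th}}$ layer.

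Let $Y$ be monochromatic and of size at most $\theta$. We show by induction on $\delta\le\cf(\lambda)$ that $Y\cap X_\delta$ is $\sigma$-left-separated. The successor step follows from the choice of the colorings $c_\alpha$, and limits of countable cofinality are immediate. If $\cf(\delta)>\theta$, then $Y\cap X_\delta=Y\cap X_\alpha$ for some $\alpha<\delta$.

Suppose that $\omega<\cf(\delta)\le\theta$, and take $D$ and $\langle A_n\mid n<\omega\rangle$ as in (b). The map $h$ is injective on a club in $\delta$, and constant on the ranks of the points of $Y$. So, by shrinking $D$, we may assume that no point of $Y$ has its rank in $D$. For $\alpha\in D\cup\{0\}$, let $\alpha'$ be the next element of $D$, and write
$$Y\cap(X_{\alpha'}\setminus X_\alpha)=\bigcup_{k<\omega}Z_{\alpha,k},$$
with each $Z_{\alpha,k}$ left-separated. The sets $Y_{n,k}:=A_n\cap\bigcup_{\alpha}Z_{\alpha,k}$ cover $Y\cap X_\delta$. Order $Y_{n,k}$ first by $\alpha$, and then by the left-separating order of $Z_{\alpha,k}$. A point $y\in A_n\cap Z_{\alpha,k}$ is not in the closure of its predecessors from $Z_{\alpha,k}$. If it has other predecessors, then $\alpha\in D$ and they lie in $A_n\cap X_\alpha$. The closure of this set is included in $X_{\alpha+1}$, whereas the rank of $y$ exceeds $\alpha$. So $Y_{n,k}$ is left-separated.
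\end{proof}

Together with Corollary~\ref{examples} and Lemma~\ref{metric}, the following yields Theorem~\ref{thmc}.

\begin{cor} No Hausdorff space $X$ satisfies $X\rightarrow(\Top\omega_1)^1_\omega$, and every countably tight Ramsey space is $\sigma$-left-separated.
\end{cor}
\begin{proof}
Let $X$ be Hausdorff. Refine its topology by declaring all sequentially closed sets to be closed. The new closure of a set is obtained by adding limits of sequences $\omega_1$ times, so the new space is $\aleph_1$-tame. As $\omega_1$ is first countable, every embedding of $\omega_1$ into $X$ remains a continuous injection. Now apply Theorem~\ref{omega1}.

Next, let $Y$ be countably tight and Ramsey. Fix a regular $\theta\ge\max\{|Y|,\aleph_2\}$ and a Hausdorff space $X$ with $X\rightarrow(\Top Y)^1_\theta$. Refine the topology of $X$ by taking $\bigcup\{\overline a\mid a\in[A]^{\le\aleph_0}\}$ as the closure of $A$. As $2^{2^{\aleph_0}}=\aleph_2$, the new space is $\theta$-tame, and every countably tight subspace of $X$ retains its topology. Some copy of $Y$ is monochromatic for the coloring of Theorem~\ref{sigmals}, so $Y$ is $\sigma$-left-separated.
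\end{proof}

\section{Getting by with two colors}\label{sec5}

We no longer assume $V=L$. The next proof follows the pattern of \cite{Wei80} and \cite{HJS86}, in which Bernstein's diagonalization is lifted along a filtration. With a large Cantor cube as the target, no square principle is needed, and only the eventual behavior of cardinal arithmetic matters.

\begin{thm}\label{two} Suppose that $\nu$ is an infinite cardinal, $\kappa:=2^\nu$, and $\lambda^\nu\le\lambda^+$ for every cardinal $\lambda\ge\kappa$. Let $Q$ be the Cantor cube ${}^\kappa2$. Then $X\nrightarrow(\Top Q)^1_2$ for every Hausdorff space $X$.
\end{thm}
\begin{proof}
Call a subspace of $X$ \emph{large} if it is compact and maps continuously onto $Q$. Call $B\s X$ \emph{rich} if $|B|=\nu^+$ and $\overline b$ is large for every $b\in[B]^\nu$. A set with no rich subset is \emph{poor}.

\begin{claim}\label{rich} If $K\s X$ is compact, $f:K\rightarrow Q$ is continuous, and $A\s K$ is poor, then $f[A]\neq Q$.
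\end{claim}
\begin{proof}
Index the coordinates of $Q$ by $[\nu^+]^{\le\nu}$, which has size $\kappa$. For $\xi<\nu^+$, define $q_\xi\in Q$ by letting $q_\xi(a)=1$ iff $\xi\in a$. For every $b\in[\nu^+]^\nu$, the set $\{q_\xi\mid\xi\in b\}$ is discrete, and disjoint subsets of it have disjoint closures. So its closure is a copy of $\beta\nu$, which maps onto $Q$ because $Q$ has density at most $\nu$. If $f[A]=Q$, then picking a preimage in $A$ for each $q_\xi$ gives a rich set.
\end{proof}

\begin{claim}\label{miss} If $K$ is large and $\langle A_i\mid i<\kappa\rangle$ is a sequence of poor sets, then $K\setminus\bigcup_{i<\kappa}A_i$ includes a large set.
\end{claim}
\begin{proof}
As $Q$ is homeomorphic to $\prod_{i\le\kappa}Q$, there is a continuous surjection $\langle f_i\mid i\le\kappa\rangle$ from $K$ to this product. By Claim~\ref{rich}, pick $r_i\in Q\setminus f_i[A_i\cap K]$ for each $i<\kappa$. The compact set $\{x\in K\mid\forall i<\kappa\,(f_i(x)=r_i)\}$ misses every $A_i$, and $f_\kappa$ maps it onto $Q$.
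\end{proof}

We show by induction on $\lambda:=|X|$ that $X$ has a $2$-coloring with no monochromatic large set. Suppose first that $\lambda\le2^\kappa$. By Claim~\ref{rich}, no large set is poor, so every large set includes a large set of the form $\overline b$ with $|b|=\nu$. There are at most $2^\kappa$ large sets of this form, and each has $2^\kappa$ points. So we may recursively pick two new points in each of them and give these points different colors.

Suppose now that $\lambda>2^\kappa$. Call a set \emph{$\nu$-closed} if it includes the closure of each of its subsets of size at most $\nu$. Every $A\s X$ is included in the $\nu$-closed set $\bigcup\{\overline a\mid a\in[A]^{\le\nu}\}$, whose size is at most $\chi^\nu$, where $\chi:=\max\{|A|,2^\kappa\}$. If $\cf(\chi)>\nu$, then our hypothesis gives $\chi^\nu=\chi$. Otherwise $\chi>2^\kappa$, and we may first split $A$ into at most $\nu$ pieces of size less than $\chi$. In either case, $A$ is covered by at most $\nu$ many $\nu$-closed sets of size at most $\chi$. So $X$ has a filtration in which every $X_{\alpha+1}$ is a union of at most $\nu$ many $\nu$-closed sets. Color each layer by the induction hypothesis. It remains to show that every large set $K$ has a large subset inside a single layer.

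Let $\alpha$ be least such that $K\cap X_{\alpha+1}$ is not poor, and put $\alpha:=\cf(\lambda)$ if there is no such ordinal. Then $K\cap X_\alpha$ is a union of at most $\kappa$ poor sets. This is clear if $\cf(\alpha)\le\kappa$. Otherwise $K\cap X_\alpha$ is itself poor, since rich sets have size $\nu^+\le\kappa$. It follows from Claim~\ref{miss} that $\alpha<\cf(\lambda)$.

Pick a rich set $B\s K\cap X_{\alpha+1}$. Some $b\in[B]^\nu$ lies in a $\nu$-closed subset of $X_{\alpha+1}$, so $\overline b$ is a large subset of $K\cap X_{\alpha+1}$. By Claim~\ref{miss}, $\overline b\setminus X_\alpha$ includes a large set, as required.
\end{proof}

\begin{cor} If $\sch$ holds above some cardinal, in particular if there is a strongly compact cardinal, then there is a Cantor cube $Q$ such that $X\nrightarrow(\Top Q)^1_2$ for every Hausdorff space $X$.
\end{cor}
\begin{proof}
If $\sch$ holds above an infinite cardinal $\nu$, then the usual induction \cite[Theorem~5.22]{Jec03} gives $\lambda^\nu\le\lambda^+$ for all $\lambda\ge2^\nu$, and Theorem~\ref{two} applies. By a theorem of Solovay \cite{Sol74}, $\sch$ holds above any strongly compact cardinal.
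\end{proof}

\end{document}
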